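\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewenvironment{proof}{{\sffamily\bfseries Proof. }}{\qed\medskip}
\newtheorem*{theoremnonum}{Theorem}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{de}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\def\E{{\mathsf E}}
\def\P{{\mathsf P}}
\def\bp{{\mathbb P}}
\def\bq{{\mathbb Q}}
\def\ca{{\mathcal A}}
\def\ce{{\mathcal E}}
\def\ch{{\mathcal H}}
\def\ct{{\mathcal T}}
\def\cw{{\mathcal W}}
\def\cz{{\mathcal Z}}
\def\gw{{\mathrm{GW}}}
\def\poi{{\mathrm{Poi}}}
\def\aut{{\mathrm{aut}}}
\def\Var{{\mathrm{Var}}}
\def\Cov{{\mathrm{Cov}}}
\def\otter{{C_{\mathrm{Otter}}}}
\def\bM{{\mathbf M}}
\def\ind{{\mathbf 1}}
\newcommand{\td}[1]{\tilde{#1}}
\newcommand{\head}[1]{\smallskip\noindent\underline{\textbf{#1}}}

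\title{\fontsize{18}{24}\selectfont A Short Proof of Almost Exact Recovery in Almost Quadratic Time: Tree Correlation Tests via Random Splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the matching of two correlated Erd\H os--R\'enyi graphs with mean degree $\lambda=(\log n)^{\alpha+o(1)}$, $0<\alpha<1$, and correlation $s>\sqrt{\otter}$, where $\otter\approx0.338$. Cheng, Wang and Ying proved that a rank-based algorithm, which scores pairs of local trees by their likelihood ratio, achieves almost exact recovery in $n^{2+o(1)}$ time. We give a short, self-contained proof of their theorem for the same algorithm. The main step colors the children of each root red or blue at random and runs a second-moment test on each color. For independent trees the two tests are independent, so one more level of depth squares the type-I error, up to a constant factor. Starting from a constant-depth test built from Hermite polynomials, depth $2\log\log n$ already suffices. One counting formula then carries the result from trees to graphs. Apart from textbook probability, the only result we quote is Otter's asymptotic count of rooted trees.
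\end{abstract}

\section{Introduction}
In graph matching, one observes two noisy copies of a graph and tries to determine which vertex of the first corresponds to which vertex of the second. The task arises, for example, when an anonymized social network is compared with a public one~\cite{NS}. Its worst-case form is a quadratic assignment problem, so the theory has concentrated on random instances. The standard choice is the correlated Erd\H os--R\'enyi model $\mathrm{CER}(n,\lambda,s)$~\cite{PG}, where both graphs have mean degree about $\lambda$ and an edge of one is present in the other with probability $s$.

This paper is about a theorem of Cheng, Wang and Ying~\cite{CWY}. For $\lambda=(\log n)^{\alpha+o(1)}$ with $\alpha\in(0,1)$, and for every constant $s>\sqrt{\otter}$, their algorithm \texttt{RBAlign} matches all but $O(n/\log n)$ vertices correctly and runs in $n^{2+o(1)}$ time. The difficult part is to tell correlated Galton--Watson trees from independent ones with a type-I error that is polynomially small in $n$, while the degree and the depth both grow.

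Our contribution is a simpler proof. It rests on one observation. Suppose that a test at depth $k$ has power at least $1/2$ and type-I error $q$. Summing it over all pairs of children of the two roots, after centering, gives a test at depth $k+1$, but Chebyshev's inequality bounds the new error only by $O(q)$. Now toss a coin for each child, and use the red children and the blue children separately. Each color retains a constant fraction of the signal, and under the null hypothesis the colors are independent. Requiring both to pass gives error $O(q^2)$. Hence $O(\log\log n)$ levels turn a small constant error into $n^{-\omega(1)}$, using only second moments.

The proof gives the full statement of~\cite{CWY} with two small improvements. The failure probability is $3e^{-\lambda s/4}$ rather than $O(\exp(-\frac12(\log n)^{\alpha/2}))$. The depth may be as small as $2\log\log n$, rather than $(\log n)^\gamma$ with $\gamma>1-\alpha$.

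\section{Related Work}
\subsection{Information-theoretic limits and efficient algorithms}
The statistical limits of exact, almost exact and partial recovery are treated in~\cite{CKMP,WXY,DD}, among other works. For sparse graphs, Mao, Wu, Xu and Yu~\cite{MWXYmatch} obtained polynomial-time recovery for every $s>\sqrt{\otter}$ by counting trees called chandeliers. The exponent in their running-time bound diverges as $s$ decreases to $\sqrt{\otter}$. Mao, Rudelson and Tikhomirov~\cite{MRT} obtained exact recovery in $n^{2+o(1)}$ time for $s$ close to one.

\subsection{Tree correlation testing}
Ganassali and Massouli\'e~\cite{GM} reduced sparse graph matching to a test on pairs of trees. Ganassali, Massouli\'e and Lelarge~\cite{GML} introduced the likelihood-ratio recursion and the three-dangling-tree rule used below. For fixed $\lambda$, they also showed that the likelihood ratio can grow doubly exponentially with the depth. Ganassali, Massouli\'e and Semerjian~\cite{GMS} located the large-degree threshold at $\sqrt{\otter}$, through orthogonal polynomials indexed by trees and their Gaussian limit.

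The proof in~\cite{CWY} builds an auxiliary test in three stages. The first uses a $\chi^2$ identity and a Kullback--Leibler lower bound quoted from~\cite{GMS}. The second uses moment bounds of order up to four, also from~\cite{GMS}, to divide the type-I error by $e$ at each level. The third finds a maximum matching between two deep generations, and needs large deviations for generation sizes and a union bound over injections. The Neyman--Pearson lemma then supplies a threshold.

Here the first stage is a direct induction on cumulants (Lemma~\ref{lem:init}), and random splitting (Lemma~\ref{lem:square}) replaces both later stages. On the graph side, formula~\eqref{eq:gw} replaces the exploration couplings and the separate estimates for cycles and neighborhood sizes.

Several ideas are borrowed. Lemma~\ref{lem:init} is a finite-dimensional version of the Gaussian limit in~\cite{GMS}, and its test resembles the tree-counting statistic of~\cite{MWXYtest}. The centered bilinear statistic in Lemma~\ref{lem:square} and its variance bound come from~\cite{GMS}. The algorithm and the outline of the reduction to trees are those of~\cite{GML,CWY}. Splitting a Poisson process is classical, but we do not know of an earlier use of it to square the error of a tree correlation test.

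\subsection{Subsequent work and other models}
Cheng, Wang and Ying~\cite{CWY2} later modified their algorithm, using five dangling trees and randomized approximation of permanents. They obtain error-free almost exact recovery for all diverging polylogarithmic degrees, and exact recovery when $\lambda s\ge(1+\epsilon)\log n$. Their test has an explicit threshold, so that feature of our proof is not new. We neither use nor reprove these extensions. Tree correlation tests have also been applied to asymmetric graph pairs~\cite{MM} and to diffusion trees~\cite{WY}.

\section{Model and Main Results}
\subsection{Notation}
Logarithms are natural and trees are rooted. Let $\cz_k$ be the set of finite unlabeled trees of depth at most $k$. A tree $h$ has $|h|$ vertices and $\aut(h)$ root-preserving automorphisms. We write $N_g(h)$ for the number of children of the root of $h$ whose subtree is $g$. These numbers determine $h$, and
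\begin{equation}\label{eq:size}
|h|-1=\sum_g N_g(h)\,|g|,\qquad \aut(h)=\prod_g N_g(h)!\,\aut(g)^{N_g(h)}.
\end{equation}
The ball of radius $r$ at a vertex is the subgraph induced by the vertices within distance $r$, rooted at that vertex. Statements about graphs are for all sufficiently large $n$.

\subsection{Correlated Erd\H os--R\'enyi graph pair model}
To sample $(G,\td G)\sim\mathrm{CER}(n,\lambda,s)$, take an $\mathrm{ER}(n,\frac{\lambda}{ns})$ graph on $[n]$. Form $G$ and $\td G$ by two independent rounds of keeping each edge with probability $s$, and relabel $\td G$ by a uniform permutation $\pi$. The edge sets are $\ce$ and $\td\ce$. An estimator $\hat\pi$ achieves \emph{almost exact recovery} if it agrees with $\pi$ at $n-o(n)$ vertices.

Our analysis allows ties to be broken arbitrarily, so we may take $\pi$ to be the identity. The union $\bar G=G\cup\td G$ is then $\mathrm{ER}(n,\mu/n)$, where
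\[
\mu:=\lambda(2-s).
\]
Given $\bar G$, its edges have independent types: \emph{common} with probability $\frac{s}{2-s}$, and \emph{left} (only in $G$) or \emph{right} (only in $\td G$) with probability $\frac{1-s}{2-s}$ each.

\begin{theoremnonum}[informal version of Theorems~\ref{th:rec} and~\ref{th:time}; due to~\cite{CWY}]
Fix $\alpha\in(0,1)$ and $s\in(\sqrt{\otter},1]$, and let $\lambda=(\log n)^{\alpha+o(1)}$. With high probability, \textup{\texttt{RBAlign}} achieves almost exact recovery on $\mathrm{CER}(n,\lambda,s)$ in $n^{2+o(1)}$ time.
\end{theoremnonum}

Section~\ref{sec:alg} describes the algorithm and derives the theorem from a guarantee at the fixed threshold $n^5$ (Proposition~\ref{prop:thr}). Section~\ref{sec:prop} derives that guarantee from a bound for trees (Theorem~\ref{th:tree}), which is proved in Appendix~\ref{app:tree}.

\section{Algorithms and Analysis}\label{sec:alg}
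\subsection{Tree Correlation Tests}
\head{Poisson Galton--Watson trees.}
Let $\gw^\nu_k$ be the law on $\cz_k$ of a Galton--Watson tree with $\poi(\nu)$ offspring, cut at depth $k$. Write $\gw_k=\gw_k^\lambda$. Under $\gw^\nu_{k+1}$, the counts $N_g$ are independent Poisson variables with means $\nu\,\gw^\nu_k(g)$. Induction on $k$ and~\eqref{eq:size} therefore give
\begin{equation}\label{eq:gw}
\gw^\nu_k(h)=\frac{\nu^{|h|-1}e^{-\nu h^\circ}}{\aut(h)},
\end{equation}
where $h^\circ$ is the number of vertices of $h$ at depth less than $k$.

\head{Independent and correlated pairs.}
Let $\bar\ch$ be a Galton--Watson tree with $\poi(\mu)$ offspring whose edges receive independent types as in $\bar G$. Let $\ch$ be the component of the root formed by common and left edges, and $\td\ch$ the one formed by common and right edges. Their joint law $\bp$ is the correlated law of~\cite{CWY}; the intersection tree used there is the component formed by common edges. Each marginal is a Galton--Watson tree with $\poi(\lambda)$ offspring. Under $\bq$, the two trees have these marginals and are independent.

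Write $\bp_k$ and $\bq_k$ for the laws of the unlabeled pair cut at depth $k$. The likelihood ratio is
\[
L_k(h,\td h):=\bp_k(h,\td h)/\bq_k(h,\td h).
\]
The following description of $\bp_{k+1}$ is immediate from the construction.
\begin{itemize}
\item[(P)] The pairs of subtrees at the common children of the root form a Poisson process on $\cz_k^2$ with intensity $\lambda s\,\bp_k$. The subtrees at the left children and those at the right children form two Poisson processes on $\cz_k$, each with intensity $\lambda(1-s)\gw_k$. The three processes are independent.
\end{itemize}

\subsection{Threshold-based Guarantee}
\begin{de}[Local tree]
For an edge $uw$ of $G$, consider the ball of radius $d$ at $w$ in $G\setminus u$. If it is a tree and all its vertices have degree at most $\tau$, this ball is the local tree $\ct_{w\setminus u}$. Otherwise $\ct_{w\setminus u}$ is empty.\footnote{Degrees may be counted in $G$ or inside the ball. The proofs apply to either convention.} The local trees $\td\ct_{x\setminus v}$ of $\td G$ are defined in the same way.
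\end{de}

An \emph{entry} is a quadruple $(u,w,v,x)$ with $uw\in\ce$ and $vx\in\td\ce$. Its \emph{score} is $L_d(\ct_{w\setminus u},\td\ct_{x\setminus v})$, or zero if either tree is empty. We view it as the edge $(w,x)$ of the \emph{witness graph} $\cw(u,v)$, the complete bipartite graph between the neighbors of $u$ in $G$ and the neighbors of $v$ in $\td G$.

\begin{assumption}\label{as}
The constants $s,\alpha,\gamma,t$ satisfy $\sqrt{\otter}<s\le1$, $0<\alpha<t<1$ and $0<\gamma<t$. The depth $d$ is an integer, and
\[
\lambda=(\log n)^{\alpha+o(1)},\qquad \tau=(\log n)^t,\qquad 2\log\log n\le d=O((\log n)^\gamma).
\]
\end{assumption}

This covers the parameters of~\cite{CWY}, where $d=(\log n)^\gamma$ and $\gamma>1-\alpha$. It implies
\begin{equation}\label{eq:scales}
\mu+d\log\mu=o(\tau),\qquad \tau^d=n^{o(1)},\qquad (\tau+1)^\tau=n^{o(1)}.
\end{equation}
In particular, every local tree has at most $m:=\tau^{d+1}=n^{o(1)}$ vertices.

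Call an entry \emph{heavy} if its score exceeds $n^5$. Call a vertex $u$ \emph{reliable} if
\begin{itemize}
\item[(R1)] $\cw(u,u)$ contains five disjoint heavy edges, and
\item[(R2)] no $\cw(u,v)$ with $v\ne u$ contains three disjoint heavy edges.
\end{itemize}

\begin{prop}\label{prop:thr}
Under Assumption~\ref{as}, with probability at least $1-3e^{-\lambda s/4}$, at most $ne^{-\lambda s/4}$ vertices are unreliable.
\end{prop}

The proof is in Section~\ref{sec:prop}.

\subsection{Rank-based Alignment Algorithm: \texttt{RBAlign}}
The algorithm of~\cite{CWY} outputs a matrix $\bM\in\{0,1\}^{n\times n}$. Initially $\bM=0$ and every witness graph carries the empty matching.
\begin{itemize}
\item \textbf{Step 1:} Compute the scores of all $4|\ce||\td\ce|$ entries.
\item \textbf{Step 2:} Sort the entries by decreasing score, with any rule for ties.
\item \textbf{Step 3:} Scan the list. At an entry $(u,w,v,x)$ with $\bM(u,v)=0$, add $(w,x)$ to the matching in $\cw(u,v)$ if both its endpoints are free. If that matching now has three edges, set $\bM(u,v)=1$. Stop when $\bM$ has $n-\lceil n/\log n\rceil$ nonzero rows, or when the list ends.
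\end{itemize}
Row $u$ is \emph{correct} if $\bM(u,u)=1$ and the row contains no other $1$.

\begin{theo}\label{th:rec}
Under Assumption~\ref{as}, with probability at least $1-3e^{-\lambda s/4}$, the output of \textup{\texttt{RBAlign}} has at least
\[
n-\lceil n/\log n\rceil-ne^{-\lambda s/4}=n-O(n/\log n)
\]
correct rows, and it yields a permutation that agrees with $\pi$ at $n-O(n/\log n)$ vertices.
\end{theo}

Since $3e^{-\lambda s/4}=O(\exp(-\frac12(\log n)^{\alpha/2}))$, this contains \cite[Theorem~1]{CWY}.

For the running time, arithmetic operations have unit cost, as in~\cite{CWY}. Graphs are given as edge lists, and $\bM$ and the matchings are stored sparsely in search trees. The rule for ties can be any rule that compares two entries in $n^{o(1)}$ time, such as the order of their vertex labels.

\begin{theo}\label{th:time}
Under Assumption~\ref{as}, \textup{\texttt{RBAlign}} always runs in $|\ce||\td\ce|\,n^{o(1)}$ time. With probability $1-o(e^{-n})$, this is $n^{2+o(1)}$.
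\end{theo}

\subsection{Proof of Theorem~\ref{th:rec}}
Work on the event of Proposition~\ref{prop:thr}. The number $b$ of unreliable vertices satisfies $b\le ne^{-\lambda s/4}\le n/\log n$.

The heavy entries come first in the list. If all of them have been scanned, then $\bM(u,u)=1$ for every reliable $u$. Indeed, a matching with at most two edges has at most four endpoints, so it cannot block all five edges in (R1). There are then at least $n-b$ nonzero rows. Since nonzero rows appear one at a time, the algorithm stops with exactly $n-\lceil n/\log n\rceil$ of them, having scanned only heavy entries. By (R2), each nonzero row of a reliable vertex is correct. This gives the stated count.

To obtain a permutation, retain the $1$'s that are alone in their rows, keep one of these in each column that has any, and extend arbitrarily. Each unreliable row displaces at most one correct row. So the result agrees with $\pi$ at $n-\lceil n/\log n\rceil-2b$ vertices or more. \qed

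\subsection{Proof of Theorem~\ref{th:time}}
\head{Cost of one score.}
Let $h,\td h\in\cz_{k+1}$ have child subtrees $g_1,\dots,g_c$ and $\td g_1,\dots,\td g_{\td c}$. Starting from $L_0=1$, scores are computed by the recursion of~\cite{GML}:
\begin{equation}\label{eq:recursion}
L_{k+1}(h,\td h)=e^{\lambda s}\sum_{J}\Bigl(\frac s\lambda\Bigr)^{|J|}(1-s)^{c+\td c-2|J|}\prod_{(i,j)\in J}L_k(g_i,\td g_j),
\end{equation}
where $J$ ranges over the partial matchings between $[c]$ and $[\td c]$, and $0^0=1$.

To check~\eqref{eq:recursion}, list the children of each root in uniformly random order, which does not change the likelihood ratio. By (P), the probability of seeing the two given lists, with $J$ pairing the common children, is
\[
\frac{e^{-\lambda(2-s)}}{c!\,\td c!}\prod_{(i,j)\in J}\lambda s\,\bp_k(g_i,\td g_j)\prod_{g}\lambda(1-s)\gw_k(g),
\]
where the last product is over the unmatched items of both lists. Under $\bq$ the lists have probability $\frac{e^{-2\lambda}}{c!\,\td c!}\prod_g\lambda\gw_k(g)$, with the product over all items. Sum over $J$ and divide.

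For two local trees, \eqref{eq:recursion} is evaluated at no more than $m^2$ pairs of vertices. Each evaluation has at most $(\tau+1)^\tau$ terms, and each term takes $O(\tau)$ operations. To build a local tree, run a breadth-first search that is abandoned when the degree bound fails, and then inspect the at most $m^2$ pairs of vertices found. By~\eqref{eq:scales}, one score costs $n^{o(1)}$.

\head{Total cost.}
Sorting takes $O(\log n)$ comparisons per entry, and scanning takes $O(1)$ search-tree operations per entry. The total is $|\ce||\td\ce|\,n^{o(1)}$. Finally,
\[
\P(|\ce|\ge n\lambda)\le2^{-n\lambda}\,\E\bigl[2^{|\ce|}\bigr]\le2^{-n\lambda}e^{n\lambda/2}=o(e^{-n}),
\]
and the same holds for $|\td\ce|$. \qed

\section{Proof of Proposition~\ref{prop:thr}}\label{sec:prop}
All we need to know about the likelihood ratio is the following bound, which is uniform in the degree and the depth.

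\begin{theo}\label{th:tree}
For each $s\in(\sqrt{\otter},1]$ there are constants $K$ and $\lambda_0$ such that, for all $\lambda\ge\lambda_0$, $d>K$ and $\theta>0$,
\[
\bq_d(L_d>\theta)\le\frac1\theta,\qquad
\bp_d(L_d\le\theta)\le\frac{2^9}{\lambda}+(1+\theta)\,2^{-2^{d-K-1}}.
\]
\end{theo}

The proof is in Appendix~\ref{app:tree}. Under Assumption~\ref{as} we have $2^d\ge(\log n)^{2\log2}=\omega(\log n)$, so
\begin{equation}\label{eq:test}
\bq_d(L_d>n^5)\le n^{-5},\qquad \bp_d(L_d>n^5)=1-o(1).
\end{equation}

\begin{remark}
Taking $\theta=n^{\log\log n}$ instead gives type-I error at most $n^{-\log\log n}$ and power $1-O(1/\lambda)$. This recovers \cite[Theorem~3]{CWY}.
\end{remark}

Let $\ca$ be the event that the two local trees of every heavy entry share a vertex. Put $r=2d+2$, and let $B_u$ be the ball of radius $r$ at $u$ in $\bar G$. Call $u$ \emph{good} if $B_u$ is a tree and at least five entries of the form $(u,w,u,w)$ are heavy.

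\begin{lem}\label{lem:false}
$\P(\ca^c)\le2/n$.
\end{lem}

\begin{lem}\label{lem:good}
Each vertex fails to be good with probability at most $2e^{-\lambda s/2}$.
\end{lem}

We first deduce the proposition.

\subsection{Step 1. On $\ca$, good vertices are reliable}
Let $u$ be good. Then (R1) holds by definition. For (R2), let $v\ne u$ and let $(w,x)$ be a heavy edge of $\cw(u,v)$. Its local trees share a vertex $z$. So $\bar G$ contains simple paths $u,w,\dots,z$ and $v,x,\dots,z$, each of length at most $d+1$. Both lie in the tree $B_u$.

Let $v,x_0,\dots,w_0,u$ be the path from $v$ to $u$ in $B_u$. If $w\ne w_0$, then this path followed by $u,w,\dots,z$ never backtracks. It is therefore the unique path from $v$ to $z$, which forces $x=x_0$. Hence every heavy edge of $\cw(u,v)$ has $w=w_0$ or $x=x_0$, and no three such edges are disjoint.

\subsection{Step 2. Counting the good vertices}
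By Lemma~\ref{lem:good} and Markov's inequality, the probability that more than $ne^{-\lambda s/4}$ vertices fail to be good is at most $2e^{-\lambda s/4}$. Since $\lambda=o(\log n)$, Lemma~\ref{lem:false} gives $\P(\ca^c)\le e^{-\lambda s/4}$. With Step~1, this proves Proposition~\ref{prop:thr}. \qed

\subsection{Proof of Lemma~\ref{lem:false}}
Fix $h,\td h\in\cz_d$ with at most $m$ vertices each. Choose $u,v\in[n]$ and vertex-disjoint copies $A,\td A$ of $h,\td h$ in the complete graph on $[n]$, with roots $w,x$. There are at most $n^{2+|h|+|\td h|}/(\aut(h)\aut(\td h))$ choices.

If $\ct_{w\setminus u}=A$, then $G$ contains the edges of $A$. It also contains no edge from a vertex of $A$ of depth less than $d$ to a vertex outside $A\cup\td A\cup\{u,v\}$. If $\td\ct_{x\setminus v}=\td A$, the corresponding conditions hold in $\td G$. No pair of vertices occurs in two of these conditions, so they are independent. They all hold with probability at most
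\[
\Bigl(\frac\lambda n\Bigr)^{|h|+|\td h|-2}\Bigl(1-\frac\lambda n\Bigr)^{(h^\circ+\td h^\circ)(n-2m-2)}.
\]
By~\eqref{eq:gw}, the expected number of entries whose local trees are disjoint and have shapes $(h,\td h)$ is thus at most
\[
n^4\,\bq_d(h,\td h)\,e^{2m(2m+2)\lambda/n}\le2n^4\,\bq_d(h,\td h).
\]
Sum over the shapes with $L_d(h,\td h)>n^5$ and apply~\eqref{eq:test}. \qed

\subsection{Proof of Lemma~\ref{lem:good}}
\head{Comparison with a tree.}
Let $h\in\cz_r$ have $|h|\le n^{1/4}$. The complete graph has at least $(n-|h|)^{|h|-1}/\aut(h)$ copies of $h$ rooted at $u$. The ball $B_u$ equals a given copy exactly when the $|h|-1$ edges of the copy are present and a certain set of at most $h^\circ n+|h|^2$ other pairs are absent. By~\eqref{eq:gw},
\[
\P(B_u\cong h)\ge\frac{(n-|h|)^{|h|-1}}{\aut(h)}\Bigl(\frac\mu n\Bigr)^{|h|-1}\Bigl(1-\frac\mu n\Bigr)^{h^\circ n+|h|^2}\ge(1-n^{-1/3})\,\gw^\mu_r(h).
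\]
Let $\bar\ch_r$ be $\bar\ch$ cut at depth $r$. Its expected size is at most $(r+1)\mu^r=n^{o(1)}$, so it has more than $n^{1/4}$ vertices with probability at most $n^{-1/4+o(1)}$. Hence the shapes of $B_u$ and $\bar\ch_r$ are within total variation distance $n^{-1/5}$. The bound persists when edge types are included, because given the shape they have the same law in both models.

\head{Goodness in the tree.}
Whether $u$ is good depends only on $B_u$ and its edge types. So consider the root of $\bar\ch_r$. It has $\poi(\lambda s)$ common children, with independent subtrees. Below such a child $w$, the two components cut at depth $d$ have law $\bp_d$. The entry of $w$ is heavy provided that
\begin{itemize}
\item[(i)] this pair has likelihood ratio greater than $n^5$, and
\item[(ii)] neither $w$ nor any descendant within distance $d$ has more than $\tau-1$ children in $\bar\ch$.
\end{itemize}
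By~\eqref{eq:test}, (i) fails with probability $o(1)$. By~\eqref{eq:scales}, (ii) fails with probability at most
\[
(d+1)\mu^d\,\P(\poi(\mu)>\tau-1)\le(d+1)\mu^d e^{2\mu+1-\tau}=o(1).
\]
The number of common children with a heavy entry is therefore Poisson with mean $(1-o(1))\lambda s$. It is less than five with probability at most $e^{-\lambda s/2}$. Adding $n^{-1/5}\le e^{-\lambda s/2}$ proves the lemma. \qed

\section{Conclusion}
This paper gave a short proof of the recovery and running-time guarantees of \texttt{RBAlign} for every $s>\sqrt{\otter}$. Otter's constant enters only in finding a test of constant depth with small constant error. After that, random splitting squares the error at each level, and two applications of one counting formula transfer the test to the graphs. The random colors serve only to bound the likelihood ratio, and the algorithm never uses them.

\appendices
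\section{Proof of Theorem~\ref{th:tree}: Tree Correlation Tests by Random Splitting}\label{app:tree}
A \emph{test at depth $k$} is a function $\phi:\cz_k^2\to[0,1]$, read as the probability of declaring a pair correlated. Its power is $\E_\bp[\phi]$ and its type-I error is $\E_\bq[\phi]$.

\begin{lem}[Initialization]\label{lem:init}
For each $s\in(\sqrt{\otter},1]$ there is an integer $K$ such that, for all sufficiently large $\lambda$, some test at depth $K$ has power at least $1/2$ and type-I error at most $2^{-17}$.
\end{lem}

\begin{lem}[Squaring]\label{lem:square}
Let $s\ge1/2$. If a test at depth $k$ has power $p\ge1/2$ and type-I error $q$, then some test at depth $k+1$ has power $p'$ and type-I error $q'$ with
\[
q'\le(2^8q)^2,\qquad 1-p'\le2^9/\lambda+2^{10}q.
\]
\end{lem}

\subsection{Deduction of Theorem~\ref{th:tree}}
The first inequality is Markov's, since $\E_\bq[L_d]=1$.

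For the second, note that $s>\sqrt{\otter}>1/2$. Take $\lambda_0\ge2^{11}$ large enough for Lemma~\ref{lem:init}, and apply Lemma~\ref{lem:square} repeatedly to the test it provides. Let $p_j$ and $q_j$ be the power and type-I error at depth $K+j$. By induction,
\[
2^{16}q_j\le2^{-2^j}\quad\text{and}\quad p_j\ge1/2,
\]
because $2^{16}q_{j+1}\le(2^{16}q_j)^2$ and $1-p_{j+1}\le2^{-2}+2^{-7}$. Let $\phi$ be the test obtained for $j=d-K\ge1$. Then
\begin{align*}
\bp_d(L_d\le\theta)&\le\E_\bp[1-\phi]+\E_\bq\bigl[\phi\,L_d\,\ind\{L_d\le\theta\}\bigr]\\
&\le\frac{2^9}{\lambda}+2^{10}q_{j-1}+\theta q_j\le\frac{2^9}{\lambda}+(1+\theta)\,2^{-2^{j-1}}.
\end{align*}
This is the stated bound. \qed

\subsection{Standard facts}
The two lemmas use the following.
\begin{itemize}
\item[(F1)] \emph{Campbell's formula}~\cite{Kingman}. Let $\Pi$ be a Poisson process with finite intensity measure $\nu$, and let $f_1,\dots,f_j$ have finite moments of all orders under $\nu$. Then the sums $\sum_{y\in\Pi}f_i(y)$ have finite moments of all orders, and their joint cumulant is $\int f_1\cdots f_j\,d\nu$.
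\item[(F2)] \emph{Hermite polynomials}~\cite{Janson}. Let $\psi_0=1,\psi_1,\dots$ be the orthonormal Hermite polynomials. If $Z,\td Z$ are jointly Gaussian, standard, and have correlation $\rho\in(0,1]$, then $\E[\psi_i(Z)\psi_j(\td Z)]=\rho^i\,\ind\{i=j\}$.
\item[(F3)] \emph{Otter's theorem}~\cite{Otter}. The number of unlabeled rooted trees with $j$ vertices is asymptotic to a positive constant times $j^{-3/2}C_{\mathrm{Otter}}^{-j}$, where $\otter=0.3383\ldots$.
\end{itemize}

\subsection{Guarantee for the initialization}
We prove Lemma~\ref{lem:init}. For each finite unlabeled tree $a$, define two functions of a locally finite tree $h$, recursively in $|a|$:
\[
F_a(h):=\prod_b\psi_{N_b(a)}\bigl(Y_b(h)\bigr),\qquad
Y_a(h):=\frac1{\sqrt\lambda}\Bigl(\sum_c F_a(h^c)-\lambda\,\E[F_a(\ch)]\Bigr).
\]
Here $b$ ranges over the distinct child subtrees of $a$, and $h^c$ is the subtree at a child $c$ of the root of $h$. When $|a|=1$, we have $F_a=1$, and $Y_a$ is the standardized root degree. By induction, $F_a$ depends only on $h$ cut at depth $|a|-1$, and $Y_a$ only on $h$ cut at depth $|a|$.

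\head{Step 1: Gaussian limit.}
We claim the following for every $K$. Under $\bp$, the joint moments of
\[
\bigl(Y_a(\ch),Y_a(\td\ch)\bigr)_{|a|\le K}
\]
are finite, and as $\lambda\to\infty$ they converge to those of independent standard Gaussian pairs, the pair indexed by $a$ having correlation $s^{|a|}$.

There is nothing to prove for $K=0$. Assume the claim for $K-1$, and let $|a|,|a'|\le K$. The function $F_a$ is a polynomial in the $Y_b$ with $|b|\le K-1$, and its coefficients do not depend on $\lambda$. So each joint moment of the $F_a(\ch)$ and $F_a(\td\ch)$ is finite and stays bounded as $\lambda\to\infty$. By (F2) and~\eqref{eq:size},
\begin{align*}
\E\bigl[F_a(\ch)F_{a'}(\ch)\bigr]&\to\ind\{a=a'\},\\
\E_\bp\bigl[F_a(\ch)F_{a'}(\td\ch)\bigr]&\to\ind\{a=a'\}\prod_b s^{|b|N_b(a)}=\ind\{a=a'\}\,s^{|a|-1}.
\end{align*}

The $Y$'s are centered. By (P) and (F1), their joint cumulant of order $j\ge2$ equals $\lambda^{1-j/2}$ times the corresponding joint moment of the $F$'s, with an extra factor $s$ if both trees are involved. Cumulants of order $j\ge3$ therefore tend to zero. The covariances tend to $\ind\{a=a'\}$ within one tree, and to $\ind\{a=a'\}s^{|a|}$ across the trees. Moments are polynomials in cumulants, so the claim holds for $K$.

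\head{Step 2: The test.}
Put
\[
R:=\sum_{|a|\le K}s^{2|a|},\qquad S:=\sum_{|a|\le K}s^{|a|}\,Y_a(\ch)Y_a(\td\ch).
\]
Since $s^2>\otter$, (F3) lets us fix $K$ with $R\ge2^{20}$. As $\lambda\to\infty$, Step~1 gives
\[
\E_\bp[S]\to R,\qquad \Var_\bp(S)\to\sum_{|a|\le K}s^{2|a|}\bigl(1+s^{2|a|}\bigr)\le2R,
\]
and, by independence of the trees under $\bq$,
\[
\E_\bq[S^2]=\sum_{|a|,|a'|\le K}s^{|a|+|a'|}\bigl(\E[Y_a(\ch)Y_{a'}(\ch)]\bigr)^2\to R.
\]
By Chebyshev's inequality, the test $\ind\{S>R/2\}$ has type-I error at most $4/R+o(1)$ and power at least $1-8/R-o(1)$. This proves Lemma~\ref{lem:init}. \qed

\subsection{Guarantee for the iterative boosting}
We prove Lemma~\ref{lem:square}. Let $\phi$ be the given test, and consider a pair of trees cut at depth $k+1$. Color every child of either root red or blue by a fair coin. All coins are independent, including those for the two copies of a common child.

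Fix one color. For $g\in\cz_k$, let $\xi_g$ be the number of children of the first root with this color and subtree $g$, minus its mean $\frac\lambda2\gw_k(g)$. Define $\td\xi_g$ from the second tree in the same way, and set
\[
X:=\sum_{g,\td g\in\cz_k}\phi(g,\td g)\,\xi_g\,\td\xi_{\td g}.
\]
The sum $\sum_g|\xi_g|$ is at most the root degree plus $\lambda$, and likewise for $\td\xi$. This justifies exchanging sums and expectations below.

The new test accepts when $X>\lambda/32$ for \emph{both} colors. Its acceptance probability over the coins is a function of the two unlabeled trees, so it is a test at depth $k+1$.

\head{Type-I error.}
Under both laws, Poisson splitting gives
\[
\E[\xi_g\xi_{g'}]=\E[\td\xi_g\td\xi_{g'}]=\tfrac\lambda2\gw_k(g)\,\ind\{g=g'\}.
\]
Under $\bq$ the families $\xi$ and $\td\xi$ are independent. Hence
\[
\E_\bq[X^2]=\frac{\lambda^2}4\E_\bq[\phi^2]\le\frac{\lambda^2q}4,
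\qquad\text{so}\qquad \bq(X>\lambda/32)\le2^8q.
\]
Moreover, under $\bq$ the red and blue children of the two roots form four independent Poisson processes. The red and blue statistics are therefore independent, and $q'\le(2^8q)^2$.

\head{Power.}
Under $\bp$, a common child has the fixed color in both trees with probability $1/4$. By (P) and (F1), with $\kappa$ denoting the joint cumulant,
\[
\E_\bp[\xi_g\td\xi_{\td g}]=\frac{\lambda s}4\bp_k(g,\td g),\qquad
\kappa(\xi_g,\td\xi_{\td g},\xi_{g'},\td\xi_{\td g'})=\frac{\lambda s}4\bp_k(g,\td g)\,\ind\{g=g',\ \td g=\td g'\}.
\]
Thus $\E_\bp[X]=\lambda sp/4\ge\lambda/16$. Centered variables satisfy
\[
\Cov(AB,CD)=\kappa(A,B,C,D)+\E[AC]\,\E[BD]+\E[AD]\,\E[BC],
\]
and so
\[
\Var_\bp(X)=\frac{\lambda s}4\E_\bp[\phi^2]+\frac{\lambda^2}4\E_\bq[\phi^2]
+\frac{\lambda^2s^2}{16}\sum_{g,\td g,g',\td g'}\phi(g,\td g)\,\phi(g',\td g')\,\bp_k(g,\td g')\,\bp_k(g',\td g).
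\]
In the last sum, bound $\phi(g',\td g')$ by $1$ and sum over $g'$ and $\td g'$. Both marginals of $\bp_k$ are $\gw_k$, so the result is $\E_\bq[\phi]=q$. Therefore $\Var_\bp(X)\le\lambda/4+\lambda^2q/2$, and Chebyshev's inequality gives
\[
\bp(X\le\lambda/32)\le\frac{2^{10}}{\lambda^2}\Var_\bp(X)\le\frac{2^8}\lambda+2^9q.
\]
A union bound over the two colors gives $1-p'\le2^9/\lambda+2^{10}q$. This proves Lemma~\ref{lem:square}. \qed

\end{document}
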